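# Planning Width Requires Exponential Time, Even to Approximate

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background:** The width of a planning task is meant to predict how large $k$ must be for the search $\mathrm{IW}(k)$ to succeed. Known lower bounds for computing width depend on complexity assumptions. None of them places the problem above PSPACE, the complexity of planning itself.

**Objectives:** We determine the complexity of set width, the definition of Bonet and Geffner, and of the least $k$ for which $\mathrm{IW}(k)$ actually finds a plan. We also ask whether the outcome of the search can be predicted faster than by running it.

**Methods:** One reduction turns admissible tuple sets into strategies in a two-player game. A second uses the novelty table as the memory of a random-access machine.

**Results:** Testing set width or effective width against a threshold is EXPTIME-complete. With the best tie-breaking the problem for $\mathrm{IW}$ is NEXPTIME-complete, and with the worst it is coNEXPTIME-complete. The following bounds need no complexity assumption. On tasks with $N$ atoms, none of these four widths has a polynomial-time one-sided $o(N)$-approximation or a constant-factor approximation in time $2^{o(N)}$. For each $k\ge3$, there are tasks on which $\mathrm{IW}(k)$ runs in time $N^{k+o(1)}$ and no deterministic algorithm predicts its outcome in time $O(N^{k-\varepsilon})$. All lower bounds hold for actions of constant size. Those about the search hold even when the unique optimal plan is supplied.

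**Conclusions:** Unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$, finding the width of a task is strictly harder than deciding whether it has a plan. In the worst case, running the search is an essentially optimal way to learn whether it works.

## 1 Introduction

The search $\mathrm{IW}(k)$ explores a planning task breadth-first and discards every state that contains no new tuple of at most $k$ atoms (Lipovetzky and Geffner 2012). It expands $O(N^k)$ states on a task with $N$ atoms, and $k\le2$ suffices for most benchmark instances with one goal atom. Width was introduced to explain this behaviour. The *set width* of Bonet and Geffner (2024) is the least $k$ for which the task has an admissible set of tuples with at most $k$ atoms each. Such a set guarantees that $\mathrm{IW}(k)$ succeeds. Experiments report the *effective width*, the least $k$ for which the search does succeed.

Suppose that we are handed a task and want to know which $k$ it needs. Is there a faster way to find out than to run the search? Plan existence is PSPACE-complete (Bylander 1994), so one might at least expect this question to lie in PSPACE.

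The known results fit this expectation. Song et al. (2026) proved PSPACE-completeness for goal-admissible width, a variant defined by tuple sequences. Nguyen (2026) showed that distinguishing width $1$ from width $\Theta(N)$ is NP-hard even given the unique optimal plan. Kaczmarczyk and Schierreich (2026) classified the parameterized complexity of the sequence variant and proved hardness of approximation for delete-free tasks. These results leave open the complexity of set width on general tasks, and they do not classify effective width.

We settle both problems. Since $\mathrm{IW}(k)$ depends on the order in which it generates successors, we also treat the best and the worst order.

**Main Result (Informal).** *Set width and effective width are EXPTIME-complete, and it is EXPTIME-hard to tell width at most $N^{\varepsilon}$ from width at least $N/5$. For every fixed $k\ge3$ and $\varepsilon>0$, no deterministic algorithm decides in time $O(N^{k-\varepsilon})$ whether $\mathrm{IW}(k)$ succeeds, even given the unique optimal plan, and even on tasks where the search itself takes time $N^{k+o(1)}$.*

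**Table 1.** Complexity of testing whether the width is at most $k$, with $k$ in the input. Entries without a citation are proved in Theorems 6.1 and 6.2.

| Width | General tasks | Optimal plan supplied |
|---|---|---|
| Goal-admissible | PSPACE-complete (Song et al. 2026) | $\Sigma_2^{\mathrm P}$-complete if the plan and the reachable goal state are unique (Nguyen 2026) |
| Set | EXPTIME-complete | PSPACE-complete; $\Sigma_2^{\mathrm P}$-complete if the plan is unique (Nguyen 2026) |
| Worst order | coNEXPTIME-complete | coNEXPTIME-complete, even if the plan is unique |
| Effective | EXPTIME-complete | EXPTIME-complete, even if the plan is unique |
| Best order | NEXPTIME-complete | NEXPTIME-complete, even if the plan is unique |

Both reductions start from a device used by Nguyen (2026). Take a state containing $m$ *tags*, and $m$ other states that each agree with it except for one missing tag. No tuple of fewer than $m$ atoms tells the first state apart from all the others. We say that the others *mask* it.

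The first reduction uses masking to hide a bit. The bit is determined by which of two groups of tags has lost a member. A small tuple is consistent with both values, so an admissible set must be able to continue from both. Its author is therefore playing against an opponent, although the task is deterministic.

The second reduction uses masking to store a bit. To write $v$ at address $a$, the task generates dead ends that mask every state claiming that $a$ holds $1-v$. To read $a$, it later generates both claims. The search prunes the false one and continues from the true one. A single state holds only a polynomial number of bits, but the novelty table now serves as a memory with about $N^k$ cells.

Section 2 gives the definitions, and Section 3 gives two building blocks. Sections 4 and 5 contain the reductions. Section 6 derives the classification and the unconditional lower bounds.

## 2 Background

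### 2.1 STRIPS Tasks

A task $\Pi=\langle F,I,A,G\rangle$ has atoms $F$, initial state $I\subseteq F$, actions $A$ and goal $G\subseteq F$. We write $N=|F|$, and $\|\Pi\|$ for the encoding length. States and *tuples* are subsets of $F$. An action $\langle\mathrm{pre},\mathrm{add},\mathrm{del}\rangle$, with disjoint add and delete lists, applies in a state $s\supseteq\mathrm{pre}$ and leads to $(s\setminus\mathrm{del})\cup\mathrm{add}$. Its *effects* are the atoms of $\mathrm{add}\cup\mathrm{del}$. We call a task *simple* if its goal is one atom and each action has at most two preconditions and four effects.

An *execution* is an action sequence applicable from $I$. It is a *plan for* a tuple $t$ if its last state contains $t$. The *cost* $c(t)$ is the length of a shortest such plan, and the shortest plans are called *optimal*. A plan of the task is a plan for $G$. We consider solvable tasks with $h^\star=c(G)>1$.

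### 2.2 Novelty Search

**Definition 2.1 (Novelty search).** A *novelty search with bound* $K\ge1$ begins by generating and keeping $I$. While some kept state is unexpanded, it selects one and *expands* it by generating all its successors in some order. A generated state is *kept* if it contains a tuple of at most $K$ atoms that lies in no previously generated state. Otherwise it is *pruned*. The search *succeeds* if it generates a state containing $G$, and *fails* otherwise. A *run of* $\mathrm{IW}(K)$ is a novelty search that expands states in the order in which they were kept.

Runs of $\mathrm{IW}(K)$ differ only in the order of the successors of each state. General novelty searches include best-first and depth-first searches that prune with a single novelty table.

### 2.3 Four Notions of Width

**Definition 2.2 (Set width, Bonet and Geffner 2024).** A set $Q$ of tuples of finite cost is *admissible* if it has two properties.

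1. Some tuple of $Q$ is contained in $I$.
2. Each optimal plan for a tuple of $Q$ either is an optimal plan of the task, or becomes an optimal plan for some tuple of $Q$ when a suitable action is appended.

The *set width* $w_{\rm set}$ is the least $k$ such that some admissible set has only tuples of at most $k$ atoms.

**Definition 2.3 (Search widths).** Let $w_{\rm best}$ be the least $K$ for which some run of $\mathrm{IW}(K)$ succeeds. Let $w_{\rm worst}$ be the least $K$ for which every run succeeds. The *effective width* $w_{\rm eff}$ is the least $K$ for which the run that tries actions in their input order succeeds.

**Proposition 2.4.** $1\le w_{\rm best}\le w_{\rm eff}\le w_{\rm worst}\le w_{\rm set}\le N$.

*Proof.* The last inequality is Proposition 3.2 of Nguyen (2026). The only other nontrivial one is $w_{\rm worst}\le w_{\rm set}$. It is Theorem 6 of Bonet and Geffner (2024), and we recall why the successor order does not matter.

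Let $Q$ be admissible with tuples of at most $K$ atoms. Suppose that a run of $\mathrm{IW}(K)$ generates a state containing $t\in Q$ at search depth $c(t)$. The first generated state containing $t$ is kept, and its search path is an optimal plan for $t$. So it is a goal state, or its expansion generates a state containing some $t'\in Q$ at depth $c(t')=c(t)+1$. Start at $I$ and repeat. Since $Q$ is finite, the run reaches the goal. ∎

An estimate $\widehat w$ of a width $w$ has *one-sided factor* $\alpha$ if $w\le\widehat w\le\alpha w$. It has *symmetric factor* $\alpha$ if $w/\alpha\le\widehat w\le\alpha w$.

### 2.4 Machine Model

Our time bounds concern deterministic word RAMs. The instruction set is fixed and includes indirect addressing. Each word operation is computable by a Turing machine in linear space and polynomial time, as is true of the usual arithmetic and bitwise operations. An algorithm with running time $t$ on inputs of length $n$ must be correct for every word length above some bound in $O(\log(n+t))$.

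The unconditional results rest on the usual diagonal argument (see Cook and Reckhow 1973). Let a string $z$ of length $n$ encode a deterministic RAM program $R$ and an integer $1\le c\le n$, followed by padding. Put $z$ in $H$ if $R$, with word length $cn$, rejects $z$ within $2^n$ steps.

**Lemma 2.5 (A hard language).** A Turing machine decides $H$ in time $2^{O(n)}$. No word RAM decides $H$ in time $o(2^n)$.

*Proof.* A Turing machine can simulate $R$ with a list of the $O(2^n)$ words in use, each of at most $n^2$ bits. Now suppose that $R$ decides $H$ in time $o(2^n)$. Then it does so with word length $cn$ for some constant $c$. On a sufficiently long encoding of $(R,c)$, it halts within $2^n$ steps and accepts exactly if it rejects. ∎

## 3 Two Building Blocks

### 3.1 Masking a State

**Lemma 3.1 (Masking).** Let $u_0,\dots,u_{m-1}$ be distinct atoms. Suppose that a novelty search with bound $K<m$ generates a state $s$, and that for every $j<m$ it has previously generated a superset of $s\setminus\{u_j\}$. Then it prunes $s$.

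*Proof.* A tuple in $s$ with at most $K$ atoms omits some $u_j$, and therefore lies in an earlier state. ∎

### 3.2 Programs as Tasks

A *digit* of length $b$ is a variable $z$ with values in $\{0,1\}^b$. It has one atom $[z=v]$ for each value $v$. The position in a program is recorded by a *control atom*. We use three kinds of instruction at a control atom $p$.

- A *jump* to $p'$ is the action $\langle\{p\},\{p'\},\{p\}\rangle$.
- A *test* of one bit of $z$ has the action $\langle\{p,[z=v]\},\{p_\beta\},\{p\}\rangle$ for each $v$, where $\beta$ is the tested bit of $v$.
- An *assignment* of a constant to one bit of $z$ has one action for each $v$. It requires $p$ and $[z=v]$ and replaces $p$ by the next control atom. If the value changes to $v'\ne v$, it also replaces $[z=v]$ by $[z=v']$.

These actions have at most two preconditions and four effects. An instruction on a digit of length $b$ has $2^b$ actions. Exactly one of them applies if $p$ and exactly one atom of the digit are present.

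Circuits have gates of fan-in at most two, including constants, and each output is a gate. The size $|C|$ counts inputs and gates.

**Lemma 3.2 (Blocks).** Let the inputs and outputs of a circuit $C$ be assigned to stored bits, possibly overlapping, and let $|C|$ further *scratch* bits be $0$. There is an acyclic program with $O(|C|)$ control atoms that overwrites the output bits with the value of $C$ and returns the scratch bits to $0$. It is deterministic, and each of its control atoms is reached after a number of steps that does not depend on the data. At every step, the control atom and the stored bits determine the value being computed.

*Proof.* The program makes three passes. The first evaluates each gate into its scratch bit, using two tests and an assignment. The second copies each output to its destination, using a test and an assignment. The third clears the scratch bits. The inputs are intact during the first pass. The result is in the scratch bits during the second pass and at its destination during the third. ∎

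We call such a program a *block*.

## 4 Admissible Sets as Strategies

A *game* consists of a circuit $C$, an initial position $x^0$ and a number $L\ge1$ of rounds, written in binary. In each round the *planner* chooses a bit $e$, the *opponent* then chooses a bit $\beta$, and the position $x$ becomes $C(x,e,\beta)$. A play is *successful* if the first bit of its final position is $1$. The planner *wins* if it can force a successful play. The size $\sigma$ of the game is $|C|$ plus the number of bits of $L$.

**Theorem 4.1 (Games as width).** Consider a game of size $\sigma$ with at least one successful play, and let $1\le b\le\sigma$ and $m\ge2$. In time $(m+2^b)\operatorname{poly}(\sigma,\log m)$ one can construct a simple task with $N=4m+O(\sigma2^b)$ atoms and a number $k=O(\sigma/b)$ with the following properties.

1. If the planner wins, then $w_{\rm set}\le k$.
2. If the planner does not win, then $w_{\rm worst}\ge m$, and hence $w_{\rm set}\ge m$.
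3. Every successful play yields an optimal plan, which has length $O(L(\sigma+m))$.

### 4.1 The Action Set

The task stores the position $x$, the number $i$ of completed rounds, the bits $e$ and $\beta$, a flag and the scratch bits of one block. These $O(\sigma)$ bits are packed into $r=O(\sigma/b)$ digits of length $b$. We set $k=r+3$.

For $\gamma\in\{0,1\}$ there are tags $U^\gamma=\{u^\gamma_0,\dots,u^\gamma_{m-1}\}$ and *scanner* atoms $q^\gamma_0,\dots,q^\gamma_m$. The initial state contains the control atom $\mathsf{start}$, all $2m$ tags, and the digits for $x=x^0$ with all other bits $0$. The goal is the control atom $g$. A round has three parts.

**The planner's move.** From $\mathsf{start}$ there are two jumps. One leads to the assignment $e:=0$ and the other to $e:=1$. Both assignments continue at $\mathsf{drop}$.

**The opponent's move.** This part consists of the actions in Table 2.

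**Table 2.** The opponent's move, with $\beta,\gamma\in\{0,1\}$ and $0\le j<m$.

| Schema | pre | add | del |
|---|---|---|---|
| Drop | $\mathsf{drop}$ | $\mathsf{open}$ | $\mathsf{drop},\ u^\gamma_j$ |
| Open | $\mathsf{open}$ | $\mathsf{wait},\ q^0_0,\ q^1_0$ | $\mathsf{open}$ |
| Scan | $q^\gamma_j,\ u^\gamma_j$ | $q^\gamma_{j+1}$ | $q^\gamma_j$ |
| Commit | $\mathsf{wait},\ q^\beta_m$ | $\mathsf{done}_\beta$ | $\mathsf{wait}$ |
| Restore | $\mathsf{done}_\beta,\ q^{1-\beta}_j$ | $q^{1-\beta}_{j+1},\ u^{1-\beta}_j$ | $q^{1-\beta}_j$ |
| Close | $\mathsf{done}_\beta,\ q^{1-\beta}_m$ | $\mathsf{store}_\beta$ | $\mathsf{done}_\beta,\ q^0_m,\ q^1_m$ |

**The update.** At $\mathsf{store}_\beta$ an assignment records $\beta$. A block then replaces $x$ by $C(x,e,\beta)$, increments $i$, and sets the flag exactly if the new value of $i$ is $L$. A test of the flag returns to $\mathsf{start}$ if it is not set. Otherwise a test of the first bit of $x$ leads to $g$ if that bit is $1$, and to $\mathsf{lost}$ if it is $0$. No action applies at $g$ or $\mathsf{lost}$.

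There are $4m+O(\sigma2^b)$ atoms and $O(m+\sigma2^b)$ actions, and the task is simple.

### 4.2 Executions and Their Cores

**Lemma 4.2 (The opponent's move).** Suppose that all tags are present at $\mathsf{drop}$ and that a tag of $U^{1-\beta}$ is dropped. Every maximal continuation reaches $\mathsf{store}_\beta$ after exactly $2m+3$ further actions. At that point all tags are present, no scanner atom is present, and the digits are unchanged.

*Proof.* Let $u^{1-\beta}_j$ be the missing tag. After Open, each scanner has exactly one atom present. Scanner $1-\beta$ cannot pass index $j$ before a commit, so only the commit for $\beta$ can occur. Until it occurs, either scanner $\beta$ can advance or this commit applies. Afterwards Restore or Close applies.

Scanner $1-\beta$ can pass index $j$ only by Restore, which returns the missing tag. Every passage thus consists of Open, $2m$ scanner moves, Commit and Close. ∎

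Executions therefore simulate plays, and every round has the same length. The plans of the task correspond to successful plays and all have the same length. This proves part 3 of Theorem 4.1.

The *core* of a state is the set of its atoms other than tags. A reachable core has one control atom and one atom per digit. It also has one atom per scanner if the control atom is $\mathsf{wait}$ or $\mathsf{done}_\beta$, and no scanner atom otherwise. Hence it has at most $k$ atoms.

**Lemma 4.3 (Cores determine depth).** Let $t$ be the core of a reachable state. Every reachable state containing $t$ has core $t$, and all plans for $t$ have the same length.

*Proof.* The first claim follows from the description of cores above. For the second, the core determines the current round. Outside the block the round is read from the counter and the control atom, and inside the block it is determined by Lemma 3.2. The control atom and the sum of the two scanner indices determine the number of steps taken within the round. ∎

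### 4.3 The Width Gap

*Proof of Theorem 4.1.* It remains to prove parts 1 and 2.

*The planner wins.* Fix a winning strategy that chooses $e$ as a function of $(i,x)$. Let $W$ be the set of states visited by executions whose choices of $e$ obey this strategy. All other choices are unrestricted. No such execution reaches $\mathsf{lost}$. By Lemma 4.2, every non-goal state of $W$ therefore has a successor in $W$.

We claim that a reachable state $s'$ with the same core as a state $s\in W$ also belongs to $W$. If the control atom is none of $\mathsf{open}$, $\mathsf{wait}$, $\mathsf{done}_0$ and $\mathsf{done}_1$, both states contain all tags, so $s'=s$. Otherwise the digits have not changed since the last visit to $\mathsf{drop}$. Executions reaching $s$ and $s'$ then pass through the same state at $\mathsf{drop}$, and this state lies in $W$. It leads to $s'$ without any choice of $e$, so $s'\in W$.

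Let $Q$ be the set of cores of states in $W$. It contains the core of $I$. By Lemma 4.3 and the claim, an optimal plan for $t\in Q$ ends in a state $s'\in W$. If $s'$ is a goal state, this is an optimal plan of the task, because all plans of the task have equal length. Otherwise one more action leads to some $s''\in W$. The extended execution is a plan for the core of $s''$, and it is optimal by Lemma 4.3. So $Q$ is admissible and $w_{\rm set}\le k$.

*The planner does not win.* The game is finite, so the opponent has a strategy that chooses $\beta$ as a function of $(i,x,e)$ and prevents every successful play. Let $K<m$. Consider a run of $\mathrm{IW}(K)$ with the following successor order. At each state with control atom $\mathsf{drop}$, let $\beta$ be the opponent's choice for the stored values, and generate first the $m$ successors that lack a tag of $U^{1-\beta}$.

By Lemma 3.1, applied to the tags $U^{1-\beta}$, the other $m$ successors are pruned. By Lemma 4.2, the search path to every kept state thus obeys the opponent's strategy. The run never generates $g$. Since $K<m$ was arbitrary, $w_{\rm worst}\ge m$. ∎

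### 4.4 Hard Games

Chandra, Kozen and Stockmeyer (1981) proved that deterministic time $2^{O(p(n))}$ equals alternating space $O(p(n))$ for $p(n)\ge\log n$, and that PSPACE equals alternating polynomial time.

**Lemma 4.4.** Let $p(n)\ge n$ be a polynomial. Every language in $\mathrm{DTIME}(2^{O(p(n))})$ reduces in polynomial time to deciding whether the planner wins a game of size $\Theta(p(n))$. Every language in PSPACE reduces to games with polynomially many rounds. In both cases, every play in which the opponent first chooses $1$ is successful.

*Proof.* Take an alternating machine for the language with one tape and binary branching. A position encodes its configuration, with the machine state stored at the head. The first bit of the position records acceptance.

The circuit performs one step, resolving existential choices by $e$ and universal choices by $\beta$. It leaves halting configurations unchanged. Its size is linear in the tape length because cells are updated locally. Let $L$ be a bound on the number of configurations in the first case, and on the running time in the second.

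Finally, add an initial round. If the opponent chooses $0$ there, the simulation begins. If it chooses $1$, the game moves to a fixed point whose first bit is $1$. This round does not change the winner. ∎

## 5 The Novelty Table as Memory

We first simulate a machine whose memory cells are written once and read once. Section 5.4 shows that this restriction costs little.

**Definition 5.1 (Cell machine).** A *cell machine* consists of a circuit $C$ and an initial configuration $x^0\in\{0,1\}^\nu$. Each configuration $x$ has three designated fields:

- an *operation*, one of write $0$, write $1$, read, guess, accept and reject;
- an *address* $\operatorname{adr}(x)\in\{0,1\}^\ell$;
- a *time* $\operatorname{tm}(x)\in\{0,1\}^\ell$.

The machine halts on accept and reject. Otherwise it obtains an *answer* $\beta$ and moves to $C(x,\beta)$. The answer is $0$ for a write, the bit stored at the address for a read, and either bit for a guess. A *computation* is a maximal sequence of such steps from $x^0$.

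The machine is *legal* if every computation satisfies the following conditions.

1. Its configurations have pairwise distinct times.
2. No two writes have the same address, and no two steps that are reads or guesses have the same address.
3. The address of each read was written earlier. The address of a guess is never written.
4. The first step writes $0$, and the second step, with configuration $x^1$, reads the same address. The configuration $C(x^1,1)$ accepts, and $C(x^1,0)$ does not halt.

No computation visits $C(x^1,1)$ after these two steps, because that requires a false answer. Condition 4 serves only to give the task a short plan.

**Theorem 5.2 (Novelty search simulates cell machines).** Consider a legal cell machine, and let $1\le b\le\ell$, $r=\lceil\ell/b\rceil$ and $m\ge r+2$. In time $(m+2^b)\operatorname{poly}(|C|,\log m)$ one can construct a simple task with $N=3m+O(|C|2^b)$ atoms, together with its unique optimal plan. The task has the following properties.

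1. If every computation accepts, then every novelty search with bound $r<K<m$ succeeds.
2. If no computation accepts, then every novelty search with bound $K<m$ fails.
3. If some computation accepts, then some run of $\mathrm{IW}(r+1)$ succeeds.
4. If some computation rejects, then for every $K<m$ some run of $\mathrm{IW}(K)$ fails.

The construction has to meet two requirements. Each state on the simulated computation needs a new tuple of $r+1$ atoms. A write must also mask a later read without knowing the reader's configuration or time. We meet the first requirement by using the time and the address in turn to identify states. For the second, the writer displays every possible configuration at once, and the time is erased during memory operations.

### 5.1 The Action Set

The configuration is stored in a register $\mathsf X$ of $\nu$ one-bit digits, with atoms $x_i^0,x_i^1$. An answer bit and the scratch bits are also one-bit digits. Two registers $\mathsf T$ and $\mathsf A$, each with $r$ digits of length $b$, hold a time and an address padded with zeros.

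There are tags $U=\{u_0,\dots,u_{m-1}\}$ and backup atoms $y_i^0,y_i^1$ for $1\le i\le\nu$. In this section the scanner atoms $q^\beta_0,\dots,q^\beta_m$ count as control atoms. The initial state contains $\mathsf{start}$ and all tags. It has $\mathsf X=x^0$ and $\mathsf T=\operatorname{tm}(x^0)$, all other digits are zero, and no backup atom is present. The goal is the control atom $g$.

One step of the machine is simulated by a *round* with two phases. They use disjoint sets of control atoms.

**Time phase.** From $\mathsf{start}$, a block sets $\mathsf A:=\operatorname{adr}(\mathsf X)$. A decision tree of uniform depth then tests the operation field. Accept leads to $g$. Reject, or an unused code, leads to $\mathsf{lost}$. No action applies at these two atoms. Each of the other four operations leads to its own control atom, from which a jump enters the address phase.

**Address phase.** Each of the four operations begins with its own block that sets $\mathsf T:=0$. It then continues with the actions of Table 3.

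- *Write $v$.* The Flood steps for $i=1,\dots,\nu$ lead to $\mathsf{mark}_v$. There the $m$ write decoys apply, as does a jump to the Unflood steps for $i=1,\dots,\nu$. These lead to an update block. The two kinds of write have their own control atoms and update blocks.
- *Read.* Control passes to $\mathsf{ask}$.
- *Guess.* Control passes to $\mathsf{fork}$.

At $q^\beta_m$, an assignment sets the answer bit to $\beta$ and leads to an update block shared by reads and guesses. Each update block replaces $\mathsf X$ by $C(\mathsf X,\text{answer})$, sets $\mathsf T$ to the time field of the new configuration, and resets the answer bit to $0$. A jump then returns to $\mathsf{start}$.

**Table 3.** The memory operations, with $v,\beta,\gamma\in\{0,1\}$ and $0\le j<m$. In the Flood and Unflood rows, $p$ and $p'$ are the control atoms before and after the step for bit $i$.

| Schema | pre | add | del |
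|---|---|---|---|
| Flood | $p,\ x_i^\gamma$ | $p',\ y_i^\gamma,\ x_i^{1-\gamma}$ | $p$ |
| Write decoy | $\mathsf{mark}_v$ | $q^{1-v}_0$ | $\mathsf{mark}_v,\ u_j$ |
| Unflood | $p,\ y_i^\gamma$ | $p'$ | $p,\ y_i^\gamma,\ x_i^{1-\gamma}$ |
| Read | $\mathsf{ask}$ | $q^\beta_0$ | $\mathsf{ask}$ |
| Fork | $\mathsf{fork}$ | $\mathsf{claim}_\beta$ | $\mathsf{fork}$ |
| Claim | $\mathsf{claim}_\beta$ | $q^\beta_0$ | $\mathsf{claim}_\beta$ |
| Claim decoy | $\mathsf{claim}_\beta$ | $q^{1-\beta}_0$ | $\mathsf{claim}_\beta,\ u_j$ |
| Scan | $q^\beta_j,\ u_j$ | $q^\beta_{j+1}$ | $q^\beta_j$ |

The task is simple. It has $2m+O(|C|)$ control atoms, $3m+O(|C|2^b)$ atoms in total, and $O(m+|C|2^b)$ actions. Every reachable state contains exactly one control atom and exactly one atom of each digit of $\mathsf T$ and $\mathsf A$. The register $\mathsf T$ does not change in the time phase, and $\mathsf A$ does not change in the address phase.

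**Lemma 5.3 (Executions).** After a decoy action, only Scan actions apply, and the goal is unreachable. Executions without decoy actions simulate the machine with arbitrary answers to reads and guesses. The task has a unique optimal plan, of length $O(|C|+m)$.

*Proof.* A decoy action deletes some $u_j$ and enters a scanner. Scan changes only the control atom and cannot pass index $j$.

Without decoy actions all tags remain present, so every scan finishes. Flood makes both atoms of each bit of $\mathsf X$ true and saves the original value, and Unflood reverses this. The only choices are at $\mathsf{ask}$ and $\mathsf{fork}$, where they select the answer.

By condition 4 of legality, one plan performs the first write, answers $1$ to the first read, and reaches $g$ in the next time phase. Every other plan answers $0$ to that read. After the same number of actions it has only just decoded a non-halting operation, so it is longer. ∎

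For a read or guess with configuration $x$, let the *probe* $P_\beta(x)$ be the state with control atom $q_0^\beta$ reached by Read or Claim. It contains all tags and no backup atoms. It has $\mathsf X=x$ and $\mathsf A=\operatorname{adr}(x)$, and all other digits are zero. The decoys were designed to have the following two properties.

- **(D1)** The $j$th decoy of a write of $v$ at address $a$ contains $P_{1-v}(x)\setminus\{u_j\}$ for every $x$ with address $a$. Indeed, it contains both atoms of every bit of $\mathsf X$, it has $\mathsf A=a$, and its other digits are zero.
- **(D2)** In a guess with configuration $x$, the $j$th decoy from $\mathsf{claim}_\beta$ equals $P_{1-\beta}(x)\setminus\{u_j\}$.

### 5.2 Main States and Their Stamps

Fix a computation $\Gamma$. Its *main states* $s_0=I,s_1,s_2,\dots$ are the states of the maximal execution that takes no decoy action and gives the answers of $\Gamma$. There are four kinds of *side state*.

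- **(S1)** The state with control atom $\mathsf{claim}_{1-\beta}$ in a guess of $\Gamma$ with answer $\beta$.
- **(S2)** The probe $P_{1-\beta}(x)$ in a read or guess of $\Gamma$ with configuration $x$ and answer $\beta$.
- **(S3)** A decoy produced from a main state, or a descendant of such a decoy.
- **(S4)** A state $P_\beta(x)\setminus\{u_j\}$ in a guess of $\Gamma$ with configuration $x$ and answer $\beta$.

A successor of a main state is the next main state or has kind S1, S2 or S3. A successor of an S1 state has kind S2 or S4. A successor of an S3 state has kind S3.

The *stamp* of a main state consists of its control atom and $r$ digit atoms. These are the atoms of $\mathsf T$ in the time phase and the atoms of $\mathsf A$ in the address phase.

**Lemma 5.4 (Stamps).** The stamp of $s_i$ lies in no $s_{i'}$ with $i'\ne i$, and in no side state of kind S1, S2 or S3. It lies in an S4 state $P_\beta(x)\setminus\{u_j\}$ only if $s_i=P_\beta(x)$.

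*Proof.* A reachable state containing the stamp has the same control atom as $s_i$ and the same value in the stamped register. A round visits each control atom at most once.

In the time phase, different rounds have different values of $\mathsf T$ by condition 1. No side state has a control atom of this phase.

In the address phase, two rounds that use the same control atom are both writes, or are both reads or guesses. By condition 2 they have different values of $\mathsf A$. This proves the claim about main states. It remains to consider a side state with $\mathsf A=a$.

For kind S1, the only read or guess at $a$ is the guess that defines the side state. Its main states do not use $\mathsf{claim}_{1-\beta}$.

A state of kind S2 or S3 has a control atom $q^\gamma_j$, where the bit written, read or guessed at $a$ is $1-\gamma$. By conditions 2 and 3, no read or guess at $a$ has answer $\gamma$. So no main state has both this control atom and this address.

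A state of kind S4 has the control atom and the address of the main state $P_\beta(x)$, and therefore of no other main state. ∎

In particular, the main states are pairwise distinct and differ from all side states.

### 5.3 What the Search Computes

A novelty search *follows* $\Gamma$ if the following holds for every guess of $\Gamma$, with answer $\beta$. If the search expands the state at $\mathsf{claim}_{1-\beta}$, then it has previously expanded the state at $\mathsf{claim}_\beta$.

Every search follows some computation. Build that computation step by step, and answer each guess according to which of its two claim states the search expands first. If it expands neither, answer $0$.

**Lemma 5.5 (Simulation).** Suppose that a novelty search with bound $K<m$ follows $\Gamma$. If it succeeds, then $\Gamma$ accepts. Conversely, if $\Gamma$ accepts and $K>r$, then it succeeds.

*Proof.* We show by induction over the search that every generated state is a main state or a side state, and that all states of kinds S2 and S4 are pruned.

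By the induction hypothesis, each expanded state is a main state or has kind S1 or S3. Its successors are then main states or side states. Moreover, $s_{i+1}$ is generated only by expanding $s_i$. So whenever a main state is expanded, all earlier main states have already been expanded. States of kinds S2 and S4 can arise in two ways.

*A read.* The main state at $\mathsf{ask}$ generates the wrong probe $P_{1-\beta}(x)$. By condition 3, an earlier round wrote $\beta$ at this address. Its state at $\mathsf{mark}_\beta$ has been expanded, so all $m$ of its decoys have been generated. By (D1) and Lemma 3.1, the wrong probe is pruned.

*A guess.* An S1 state generates $P_{1-\beta}(x)$ and the states $P_\beta(x)\setminus\{u_j\}$. Since the search follows $\Gamma$, it has already expanded the state at $\mathsf{claim}_\beta$. That expansion generated $P_\beta(x)$, so its subsets are pruned. It also generated the decoys of (D2), so $P_{1-\beta}(x)$ is pruned by Lemma 3.1.

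This completes the induction. No side state contains $g$, and a main state contains $g$ only if $\Gamma$ accepts. The first claim follows.

Now let $K>r$. The guess case shows that each S4 state is generated after the corresponding main probe. By Lemma 5.4, the stamp of a main state is therefore new when that state is generated. The stamp has $r+1\le K$ atoms, so the state is kept and is eventually expanded. Hence the search generates all main states. If $\Gamma$ accepts, the last one contains $g$. ∎

**Lemma 5.6 (Tie-breaking selects the computation).** For every computation $\Gamma$ and every $K\ge1$, some run of $\mathrm{IW}(K)$ follows $\Gamma$.

*Proof.* At the $\mathsf{fork}$ state of each guess of $\Gamma$, generate first the successor that corresponds to the answer in $\Gamma$. It suffices to show that the two successors are both kept or both pruned, since the run expands kept states in order.

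The two successors differ from their parent only in the control atom. A new tuple must therefore contain that atom. States with control atoms $\mathsf{claim}_0$ and $\mathsf{claim}_1$ are always generated in pairs that agree on all other atoms. So for each set $t$ of non-control atoms, $t\cup\{\mathsf{claim}_0\}$ has occurred before this expansion exactly if $t\cup\{\mathsf{claim}_1\}$ has. ∎

*Proof of Theorem 5.2.* The size bounds were given in Section 5.1, and Lemma 5.3 supplies the plan. Parts 1 and 2 follow from Lemma 5.5, because every search follows some computation. Parts 3 and 4 follow from Lemmas 5.5 and 5.6. ∎

### 5.4 From Random-Access Machines to Cell Machines

We use path copying, a standard technique for persistent data structures (Driscoll et al. 1989). A RAM program in this subsection may also have an instruction that guesses a bit.

**Lemma 5.7.** Let $R$ be a RAM program, $z$ an input, $\omega\ge|z|$ a word length and $\tau\ge1$ an integer. Put $\lambda=|R|+\omega+\tau$. In time $\operatorname{poly}(\lambda)$ one can construct a legal cell machine with
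$$|C|=O(\lambda)\qquad\text{and}\qquad\tau\le\ell\le\tau+O(\log\lambda).$$
Its computations simulate exactly the computations of $R$ on $z$, cut off after $2^\tau$ steps. Each one accepts if and only if the simulated computation accepts within this bound. The machine guesses only when $R$ does.

*Proof.* We describe a Turing machine with $O(\lambda)$ tape cells that issues cell operations. It keeps $R$ and $z$ on its tape and interprets $R$ with a constant number of words, pointers and counters.

The memory of $R$ is represented by a binary trie of depth $\omega$. An inner node is a record with two pointers, and a leaf is a record with one word. A null pointer represents a subtree whose words are all zero. Records occupy consecutive cells and are allocated by a counter that only increases. The root pointer is kept on the tape and is initially null.

To load or store a word, walk down the path given by its address and replace each node on the path by a new record. First allocate a record for the new root. At an inner node, read the old record once, or use two null pointers if it does not exist. Allocate a record for the next node on the path. Then write the current new record, with the pointer along the path redirected to that allocation and the other pointer copied. At the leaf, read the old word, or use zero if there is none. Write either this word or the word being stored.

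Between accesses, the records reachable from the root form a tree, and all of them are written and unread. An access removes from this tree exactly the records that it reads. Hence every cell is written at most once and read at most once, after it was written.

Loading the input and simulating $2^\tau$ instructions take $2^\tau\lambda^{O(1)}$ steps and cells, provided that pointers have $O(\lambda)$ bits. We may therefore take $\ell=\tau+c\lceil\log_2\lambda\rceil$ for a sufficiently large constant $c$. The time field counts the steps, and its first bit is always $0$.

Records use addresses with first bit $0$. A guess uses the current time, with its first bit changed to $1$, as its address. A step that needs no cell operation writes $0$ at the address formed in the same way. We prefix the two steps required by condition 4, using the address formed from time $0$. All four legality conditions now hold.

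One step updates each tape cell locally, increments the time and fills in the operation and address fields. A circuit of size $O(\lambda)$ does this. ∎

## 6 Complexity Consequences

### 6.1 Exact Classification

**Theorem 6.1 (Variable thresholds).** Given a task and a number $k$, testing $w\le k$ is

1. EXPTIME-complete for $w_{\rm set}$ and $w_{\rm eff}$,
2. NEXPTIME-complete for $w_{\rm best}$, and
3. coNEXPTIME-complete for $w_{\rm worst}$.

For every $0<\varepsilon<1$, each lower bound holds already for distinguishing $w\le N^\varepsilon$ from $w\ge N/5$ on simple tasks. For the three search widths, it holds when the unique optimal plan is supplied.

*Proof.* *Membership.* A run keeps at most $2^N$ states and can be simulated in time $2^{O(N)}\|\Pi\|^{O(1)}$. For $w_{\rm eff}$, simulate the prescribed runs for all $K\le\min(k,N)$. For $w_{\rm best}$, guess one successful run. To certify $w_{\rm worst}>k$, guess a failing run for each $K\le\min(k,N)$.

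For $w_{\rm set}$, enumerate the reachable states and compute the cost of every tuple. The second condition of Definition 2.2 depends only on these costs and on the endpoints of optimal plans. Begin with all tuples of finite cost and at most $k$ atoms, and repeatedly remove a tuple that violates this condition. No member of an admissible set with tuples of at most $k$ atoms is ever removed. So $w_{\rm set}\le k$ exactly if a tuple contained in $I$ remains. This also takes time $2^{O(N)}\|\Pi\|^{O(1)}$.

*Hardness.* For set width, apply Lemma 4.4 and Theorem 4.1.

For the search widths, take a RAM program for the given language whose computations all halt within $2^{p(n)}$ steps, for a polynomial $p$. It is deterministic for EXPTIME. For NEXPTIME, membership means that some computation accepts. For coNEXPTIME, it means that all computations accept. Apply Lemma 5.7 and Theorem 5.2. Parts 1 and 2 of that theorem give the gap for $w_{\rm eff}$, parts 3 and 2 the gap for $w_{\rm best}$, and parts 1 and 4 the gap for $w_{\rm worst}$.

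In all cases take $b=1$ and $m=\lceil\lambda^{2/\varepsilon}\rceil$, where $\lambda$ is the size of the game or circuit. The width is $O(\lambda)$ on positive instances and at least $m$ on negative instances. Also $m\le N\le4m+O(\lambda)$. For sufficiently large $\lambda$, the first bound is at most $N^\varepsilon$ and the second is at least $N/5$. ∎

The same reduction shows that deciding whether the prescribed run of $\mathrm{IW}(k)$ succeeds is EXPTIME-complete. Thus no implementation can reproduce its outcome in polynomial space unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

For set width, a supplied optimal plan does lower the complexity, because it bounds the number of rounds in the game.

**Theorem 6.2 (Set width with a supplied plan).** Given a task, an optimal plan written out in full and a number $k$, testing $w_{\rm set}\le k$ is PSPACE-complete. The gap of Theorem 6.1 is PSPACE-hard on these inputs.

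*Proof.* For hardness, use the games with polynomially many rounds from Lemma 4.4 and the parameters of the previous proof. A successful play is known, and Theorem 4.1 turns it into an optimal plan of polynomial length.

For membership, we give an alternating polynomial-time algorithm. It starts with $t=\varnothing$ and $i=0$, and maintains $c(t)=i$. It universally chooses a plan for $t$ of length $i$, ending in a state $s$. If $i=h^\star$, it accepts exactly if $s$ is a goal state. Otherwise it existentially chooses a successor $s'$ of $s$ and a tuple $t'\subseteq s'$ with $|t'|\le k$. It checks universally that $t'$ has no plan of length at most $i$, and continues with $t'$ and $i+1$.

The tuples that occur under an accepting strategy form an admissible set. Conversely, let $Q$ be admissible with tuples of at most $k$ atoms. Repeated extension turns each optimal plan for a tuple of $Q$ into an optimal plan of the task, so no tuple of $Q$ costs more than $h^\star$. The tuple of $Q$ that holds in $I$ has the same optimal plan as $\varnothing$. Choosing all later tuples from $Q$ therefore gives an accepting strategy. ∎

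### 6.2 Approximation Without Assumptions

**Theorem 6.3 (Unconditional inapproximability).** Let $w$ be any of $w_{\rm best}$, $w_{\rm eff}$, $w_{\rm worst}$ and $w_{\rm set}$. The following statements hold on simple tasks. For the search widths, they hold when the unique optimal plan is supplied.

1. For every $c$ there is a constant $k$ such that no algorithm with running time $O(\|\Pi\|^c)$ distinguishes $w\le k$ from $w\ge N/5$.
2. No polynomial-time algorithm achieves a one-sided factor $o(N)$ or a symmetric factor $o(\sqrt N)$.
3. For all constants $\alpha\ge1$ and $0<\varepsilon\le1$, no algorithm with running time $2^{o(N^\varepsilon)}\|\Pi\|^{O(1)}$ achieves the one-sided factor $\alpha N^{1-\varepsilon}$.

*Proof.* By Lemma 2.5, $H\in\mathrm{DTIME}(2^{O(n)})$. Lemma 4.4 maps an input of length $n$ to a game of size $\Theta(n)$. Lemma 5.7, applied to a fixed RAM program that simulates a Turing machine for $H$, maps it to a deterministic cell machine with $|C|,\ell=\Theta(n)$.

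Theorems 4.1 and 5.2 then give tasks with $m\le N\le4m+O(n2^b)$. Their width is $O(n/b)$ if the input belongs to $H$, and at least $m$ otherwise.

For part 1, assume $c\ge1$ and take $b=\lceil n/(2c)\rceil$ and $m=n^22^b$. The small width is bounded by a constant $k$ that depends only on $c$. For large $n$ we have $m\ge N/5$. The task has size $2^{n/(2c)}n^{O(1)}$ and is constructed within the same bound. The assumed algorithm would decide $H$ in time $2^{n/2}n^{O(1)}$, contrary to Lemma 2.5.

For part 2, choose $k$ from part 1 for the exponent of the algorithm. A one-sided estimate with factor below $N/(5k)$ separates the two cases. So does a symmetric estimate with factor below $\sqrt{N/(5k)}$, by comparing $\widehat w^{\,2}$ with $kN/5$.

For part 3, take $b=1$, so that the small width is at most $c_1n$ for a constant $c_1$. Let $m=\lceil(c_2n)^{1/\varepsilon}\rceil$, where $c_2>5\alpha c_1$ is large enough that $N\le5m$. Then
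$$\alpha N^{1-\varepsilon}\cdot c_1n\le5\alpha c_1n\,m^{1-\varepsilon}<m,$$
so the estimate separates the two cases. Since $N^\varepsilon=O(n)$, it would decide $H$ in time $2^{o(n)}$. ∎

Both orders in part 2 are attained by the estimates $N$ and $\lceil\sqrt N\rceil$. Part 3 with $\varepsilon=1$ matches the exact $2^{O(N)}\|\Pi\|^{O(1)}$ algorithms for set width and effective width. For effective width, part 3 is nearly tight for every $\varepsilon$. Run $\mathrm{IW}(K)$ for $K\le\lceil N^\varepsilon\rceil$, and return the first successful bound, or $N$ if there is none. This gives the factor $N^{1-\varepsilon}$ in time $2^{O(N^\varepsilon\log N)}\|\Pi\|^{O(1)}$.

One might try to avoid these bounds by changing the definition of width. The next corollary rules this out for every definition that guarantees the success of $\mathrm{IW}$ and is not much larger than set width.

**Corollary 6.4 (Other definitions).** Let $w$ be an integer-valued function on tasks with $w_{\rm worst}\le w\le f(w_{\rm set})$ for a nondecreasing function $f$. Then $w$ is not computable in polynomial time. If $f$ is a polynomial, testing $w\le k$ is EXPTIME-hard.

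*Proof.* In the proofs of Theorems 6.1 and 6.3, the tasks built from games have either small set width or $w_{\rm worst}\ge N/5$. For the first claim, the small width is a constant $k$, and $f(k)<N/5$ for large $N$. For the second, choose $\varepsilon$ so that $f(N^\varepsilon)=o(N)$. ∎

### 6.3 The Exponent for a Fixed Bound

**Theorem 6.5 (Predicting the search).** Fix $k\ge3$ and $\varepsilon>0$. Both statements below hold for simple tasks supplied with their unique optimal plan.

1. No algorithm with running time $O(\|\Pi\|^{k-1-\varepsilon})$ distinguishes tasks on which every novelty search with bound $k$ succeeds from tasks on which every novelty search with bound less than $N/5$ fails.
2. There is a family of tasks on which $\mathrm{IW}(k)$ runs in time $N^k(\log N)^{O(1)}$, including the time to read the input, and its outcome does not depend on tie-breaking. No algorithm determines this outcome on the family in time $O(N^{k-\varepsilon})$.

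*Proof.* Let $z$ have length $n$ and encode $(R,c)$. Exchange the accept and reject instructions of $R$, and apply Lemma 5.7 with $\omega=cn$ and $\tau=n$. The resulting cell machine is deterministic and accepts exactly if $z\in H$. It has $|C|=O(n^2)$ and $\ell=n+O(\log n)$.

*Part 1.* Apply Theorem 5.2 with $b=\lceil\ell/(k-1)\rceil$ and $m=n^32^b$. Then $r\le k-1$, and $m\ge N/5$ for large $n$. The size and the construction time are at most $2^{n/(k-1)}n^{O(1)}$, which is $o(2^n)$ because $k\ge3$. The assumed algorithm takes time $2^{(1-\varepsilon/(k-1))n}n^{O(1)}$. Together they would decide $H$ in time $o(2^n)$.

*Part 2.* Take $b=\lceil\ell/k\rceil$ and $m=k+2$, so that $r\le k$. We shorten every stamp by one atom by merging its control atom with its first digit.

Replace each control atom $p\ne g$ by atoms $(p,h)$ for $h\in\{0,1\}^b$. The value $h$ will equal the first digit of $\mathsf T$ in the time phase and the first digit of $\mathsf A$ in the address phase. Choose the initial control atom accordingly. Replace each action within a phase by one copy for each $h$. The copy passes $h$ to the next control atom, unless that atom is $g$. Replace each jump from $p$ to $p'$ between phases by the actions
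$$\langle\{(p,h),[d=h']\},\ \{(p',h')\},\ \{(p,h)\}\rangle\qquad(h,h'\in\{0,1\}^b),$$
where $d$ is the first digit of the register stamped in the new phase.

The stamped register is constant within a phase, so $h$ always has its intended value. The new task is simple, and its reachable state graph is isomorphic to the old one. Properties (D1) and (D2) still hold, because a decoy and the probe that it masks have the same address.

The first digit can now be omitted from every stamp, since the control atom determines it. The goal state has the stamp $\{g\}$. Lemmas 5.4 and 5.5 therefore hold with stamps of at most $r$ atoms. As $r\le k<m$, every run of $\mathrm{IW}(k)$ succeeds if $z\in H$ and fails otherwise.

The new task has $2^b\le N\le2^bn^{O(1)}$ atoms, so $n=\Theta(\log N)$. Its size and construction time are at most $4^bn^{O(1)}=2^{2n/k}n^{O(1)}$. An $O(N^{k-\varepsilon})$ algorithm would thus decide $H$ in time
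$$\bigl(2^{2n/k}+2^{(1-\varepsilon/k)n}\bigr)n^{O(1)}=o(2^n).$$

It remains to bound the time of the search. Every reachable state has $n^{O(1)}$ atoms and at most $m+1$ applicable actions. Index the actions by their precondition sets, which have at most two atoms. Finding the successors of a state and looking up their tuples of at most $k$ atoms then takes time $n^{O(1)}$. There are $O(N^k)$ kept states and table entries, and the input has size $N^2(\log N)^{O(1)}$. The total time is $N^k(\log N)^{O(1)}$. ∎

## 7 Related Work

### 7.1 Width and Its Complexity

Lipovetzky and Geffner (2012) introduced $\mathrm{IW}$, width based on tuple chains, and effective width. Bonet and Geffner (2024) replaced chains by admissible sets, so that the next tuple may depend on the state reached. Theorem 4.1 shows that this freedom is enough to express a strategy against an opponent. Song et al. (2026) proved that the sequence-based goal-admissible width is PSPACE-complete, and coNP-complete for each fixed positive threshold. By Theorem 6.1, their first result does not extend to set width unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

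Nguyen (2026) is the closest earlier work. The use of tags, competitors that each lack one tag, and a scanner that checks the tags comes from that paper. It excludes the factors in part 2 of Theorem 6.3 for set width and two sequence widths, assuming $\mathrm P\ne\mathrm{NP}$. It does so under stronger promises than ours, including binary branching and the absence of dead ends. It also proves that set width is $\Sigma_2^{\mathrm P}$-complete given a unique optimal plan. Theorem 6.2 shows that uniqueness is essential there unless PSPACE collapses to $\Sigma_2^{\mathrm P}$.

Section 8.2 of that paper identifies a gap in an earlier upper bound for set width on tasks with polynomially bounded plans. That bound would place the threshold problem in the polynomial hierarchy. By Theorem 6.2, the gap cannot be repaired unless this hierarchy equals PSPACE.

Kaczmarczyk and Schierreich (2026) study sequence width under combinations of syntactic parameters. They exclude the factor $N^{1-\varepsilon}$ on delete-free tasks unless $\mathrm P=\mathrm{NP}$. Dold and Helmert (2024) compare novelty with hardness measures based on potential heuristics. Singh et al. (2021) reduce the cost of novelty tests by sampling and Bloom filters. Their search may differ from exact novelty search, so our bounds do not apply to it.

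### 7.2 Games and Unconditional Lower Bounds

Planning with probabilistic or nondeterministic actions is EXPTIME-complete under full observability (Littman 1997; Rintanen 2004). In Theorem 4.1 the actions are deterministic. The opponent arises from the limited information in a small tuple.

Deriving lower bounds for a fixed parameter from a hierarchy theorem goes back to the pebble games of Adachi, Iwata and Kasai (1984). For constraint satisfaction, Kolaitis and Panttaja (2003) proved that the existential pebble game behind strong $k$-consistency is EXPTIME-complete when $k$ is part of the input. Berkholz (2013) excluded time $O(n^{(k-3)/12})$ for fixed $k$. Theorem 6.5 is a counterpart for width-based search in which the upper and lower exponents agree.

Irani, Naor and Rubinfeld (1988) studied the simulation of RAMs with write-once memory. Lemma 5.7 is a simple simulation of this kind that also reads each cell at most once.

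## 8 Conclusion

An admissible set can encode a strategy in a game of exponential length, and a novelty table can hold the memory of an exponential-time computation. Set width and effective width are therefore complete for exponential time, and no polynomial-time algorithm improves on the order of the trivial estimates. Knowing the unique optimal plan does not help to predict the search. For each fixed $k\ge3$, the exponent $k$ in the size of the novelty table is also a lower bound for every deterministic method of making that prediction.

### 8.1 Limitations

The results concern worst-case tasks with dead ends. Novelty is measured over true atoms, as is standard for STRIPS. The constructions do not cover tuples with negative literals, since both masking and flooding use this convention. The unconditional bounds for set width use long optimal plans. By Theorem 6.2, a superpolynomial bound with a supplied optimal plan would separate P from PSPACE. Theorem 6.5 concerns the outcome of novelty search, and gives no lower bound for finding a plan by other means.

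### 8.2 Open Questions

The bound of Theorem 6.5 is tight on tasks whose states contain few atoms. With large states and bounded branching and effects, the bound of Bonet and Geffner (2024) for $\mathrm{IW}(k)$ is $O(N^{2k-1})$. Where between $k$ and $2k-1$ does the exponent lie on those tasks? The practically important case $k=2$ is also open, because the tasks in part 2 of Theorem 6.5 have quadratic size. Can the outcome of $\mathrm{IW}(2)$ be predicted in time $O(\|\Pi\|^{2-\varepsilon})$? Finally, it remains to classify the four widths for finite-domain and lifted representations.
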